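\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation and auxiliary estimates}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}\newcommand{\M}{\mathfrak M}\newcommand{\m}{\mathfrak m}

\title{Fibres with a rational point over hypersurfaces in fewer variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,f_2$ be general forms of even degree $d$ in $n$ variables. For $n\ge 3(d-1)2^d+2$, Sofos and Visse-Martindale counted the rational points of $f_2=0$ at which the conic $x_0^2+x_1^2=f_1x_2^2$ is soluble. We show that $n\ge6$ suffices for $d=2$, and that $n>(d+6)2^{d-1}$ suffices for $d\ge4$. We also replace their asymptotic formula by a complete asymptotic expansion.
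\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Serre \cite{Se} asked how often a conic in a family over $\Q$ has a rational point. For general fibrations, Loughran and Smeets \cite{LS} predicted the order of magnitude of the number of locally soluble fibres, and Loughran, Rome and Sofos \cite{LRS} predicted the leading constant. Asymptotics over toric varieties and wonderful compactifications were obtained in \cite{Lo,LTT} by means of the group action. Sofos and Visse-Martindale \cite{SV} used the circle method to treat a conic bundle over a general hypersurface of low degree. This article lowers the dimension needed for their theorem and sharpens its conclusion.

\subsection{The set-up and the main result}
Let $f=(f_1,f_2)$ be a pair of integral forms of the same even degree $d$ in $n$ variables, and assume that the hypersurface $B\subset\mathbb P^{n-1}$ given by $f_2=0$ is smooth. Let $\phi:X\to B$ be the conic bundle
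\[x_0^2+x_1^2=f_1x_2^2,\]
and let $N(\phi,t)$ count the points of $\phi(X(\Q))$ of naive height at most $t$. Write $\sigma$ for the dimension of the locus in $\mathbb A^n$ where the Jacobian matrix of $f$ has rank at most $1$. If $f_1=f_2=0$ is a smooth complete intersection, then $\sigma=1$.

Theorem 1.1 of \cite{SV} gives
\[
N(\phi,t)=\frac{t^{n-d}}{(\log t)^{1/2}}\Big(c_\phi+O\big((\log t)^{-\varepsilon_d}\big)\Big),\qquad \varepsilon_d=\frac1{5(d-1)2^{d+5}},
\]
under the condition $n-\sigma>3(d-1)2^d$. That condition implies (B) or (C) below.

\begin{theorem}\label{main}
Assume one of the following:
\begin{itemize}
\item[(A)] $d=2$, $n\ge6$, and $f_1=f_2=0$ is a smooth complete intersection;
\item[(B)] $d=2$ and $n-\sigma\ge11$;
\item[(C)] $d\ge4$ and $n-\sigma\ge(d+6)2^{d-1}$.
\end{itemize}
Then there are constants $c_0,c_1,\dots$ such that, for every $J\ge1$ and $t\ge2$,
\[
N(\phi,t)=\frac{t^{n-d}}{(\log t)^{1/2}}\Bigg(\sum_{0\le j<J}\frac{c_j}{(\log t)^j}+O_J\Big(\frac1{(\log t)^J}\Big)\Bigg).
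\]
\end{theorem}

In Theorem \ref{constant} we show that $c_0$ is the product of local densities found in \cite{SV}, and that it is positive if a smooth fibre has a rational point.

\subsection{The number of variables}
We know of no earlier improvement of the theorem of \cite{SV}. The closest later work is that of Destagnol, Lyczak and Sofos \cite{DLS} and of Sofos \cite{So}, where the base is projective or affine space. It rests on Rydin Myerson's asymptotic formula for each individual system $f=\nu$, which for two forms requires $n>d2^{d+1}+2$; see \cite[Cor.~2.6]{DLS}. For two quadratic forms and $\nu=0$, Li, Rydin Myerson and Vishe \cite{LMV} need $n\ge10$. The least admissible $n$ for smooth intersections compare as follows.
\[
\begin{array}{l|rrrrr}
d&2&4&6&8&10\\\hline
\text{Sofos--Visse-Martindale}&14&146&962&5378&27650\\
n>d2^{d+1}+2&19&131&771&4099&20483\\
\text{Theorem \ref{main}}&6&81&385&1793&8193
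\end{array}
\]
For $d\ge8$ we thus cover the whole range $n>(d-1)2^d$ in which Birch \cite{Bi} counted the points of $B$ itself.

Ideally the fibration would cost no variables beyond those now needed for $B$. This would mean $n\ge5$ for quadrics and, by the recent work of Diao and Wurzinger \cite{DW}, $n\ge2^{d+1}-3$ in general. We do not prove this. For quadrics we miss it by one variable, and for large $d$ a factor of order $d$ remains.

Our proof counts the solutions of $f_1=m$, $f_2=0$ in mean square over $m$. For $d\ge4$ we use the dilated van der Corput differencing and the second moment argument of \cite{DW}; see \cite{HB,Ma,BP} for earlier forms of the differencing. We combine these with a variant of Rydin Myerson's repulsion principle \cite{RM}. The difficulty with two forms is that no value of the frequency attached to $f_1$ can be discarded, and this is dealt with in Lemma \ref{every}. For quadrics in six variables even square-root cancellation just fails. There we use Jutila's overlapping arcs \cite{Ju} and a Kloosterman refinement, as Heath-Brown and Pierce \cite{HBP} did in a related mean square problem, and then gain a further power from a small prime factor of the modulus.

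\begin{notation}
We write $\T=\R/\Z$ and $\e(z)=\exp(2\pi iz)$. For vectors, $|\cdot|$ is the maximum norm and $\|\cdot\|$ is the distance to the nearest integer vector. The symbol $\E$ denotes an average, and boxes have sides parallel to the axes. The parameter $P$ is large, $\varepsilon>0$ is arbitrarily small, and $\delta>0$ depends only on $f$. Both $\varepsilon$ and $\delta$ may change from line to line, and implied constants may depend on $f$ and $\varepsilon$. We fix a smooth $\psi\ge0$ supported in $[-1,1]$ with $\int\psi=1$.

Let $g$ be a real polynomial of degree at most $2$ with Hessian matrix $A$, and let $\mathcal B$ be a box with sides $O(P)$. Weyl differencing and the shrinking lemma \cite[Lemma~12.6]{Da} give, for $0<Z\le P$,
\begin{equation}\label{weyl}
\Big|P^{-n}\sum_{x\in\mathcal B\cap\Z^n}\e(g(x))\Big|^2\ll P^\varepsilon Z^{-n}\,\#\{y\in\Z^n:|y|\le Z,\ \|Ay\|\le ZP^{-2}\}.
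\end{equation}
\end{notation}

\section{Using the circle method in mean square}

Put $\kappa=10^{-3}$ and $\eta=10^{-4}$. If $(d,n)\ne(2,6)$, let $w$ be the indicator function of $[-1,1]^n$. If $(d,n)=(2,6)$, let $w$ be the convolution of the indicator function of $[-1-P^{-\kappa},1+P^{-\kappa}]^n$ with $\prod_iP^\kappa\psi(P^\kappa y_i)$. In both cases $w$ is an average of indicator functions of boxes. Define
\[
r(m)=\sum_{\substack{x\in\Z^n\\ f(x)=(m,0)}}w(x/P),\qquad S(\alpha)=P^{-n}\sum_{x\in\Z^n}w(x/P)\,\e(\alpha\cdot f(x)),
\]
so that $\int_\T S(\alpha)\,d\alpha_2=P^{-n}\sum_mr(m)\e(\alpha_1m)$. For a function $g$ of two variables put
\[
\cN(g)=\int\Big(\int|g|\,d\alpha_2\Big)^2d\alpha_1 .
\]
Then $\cN^{1/2}$ is a norm. Let
\[
\M(Y)=\{\alpha\in\T^2:\|q\alpha\|\le YP^{-d}\text{ for some }1\le q\le Y\},\qquad \m=\T^2\setminus\M(P^\eta).
\]
The set $\M(Y)$ has measure $O(Y^3P^{-2d})$, and its two projections have measure $O(Y^2P^{-d})$. By \cite[Lemma~4.3]{Bi},
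\begin{equation}\label{birch}
S(\alpha)\ll P^\varepsilon Y^{-(n-\sigma)/((d-1)2^d)}\qquad(\alpha\notin\M(Y),\ 1\le Y\le P^2).
\end{equation}
The following estimates are proved in \S\S\ref{high}--\ref{quad}.

\begin{proposition}\label{minor}
Under the assumptions of Theorem \ref{main},
\[
\text{\rm(i)}\quad\cN(S\one_{\m\cap\M(2P^\eta)})\ll P^{-3d-\delta},\qquad
\text{\rm(ii)}\quad\int_\T\Big|\int_\T S\one_\m\,d\alpha_2\Big|^2d\alpha_1\ll P^{-3d-\delta}.
\]
\end{proposition}

Let $q(b)$ be the order of an element $b$ of $\Q/\Z$ or $(\Q/\Z)^2$. Put
\[
\mathfrak s(b_1,b_2)=\E_{x\bmod q(b_1,b_2)}\,\e(b_1f_1(x)+b_2f_2(x)),\qquad I(\beta)=\int_{[-1,1]^n}\e(\beta\cdot f(y))\,dy,
\]
\[
A(b_1)=\sum_{b_2\in\Q/\Z}\mathfrak s(b_1,b_2),\qquad \mathcal I(\beta_1)=\int_\R I(\beta_1,\beta_2)\,d\beta_2,
\]
\[
\mathfrak S_Y(m)=\sum_{q(b)\le Y}A(b)\e(-bm),\qquad \mathfrak J_Y(u)=\int_{-Y}^Y\mathcal I(\beta)\e(-\beta u)\,d\beta .
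\]

\begin{theorem}\label{meansq}
Under the assumptions of Theorem \ref{main}, both terms on the left of
\begin{equation}\label{tails}
\sum_{q(b_1)>Y}\Big(\sum_{b_2}|\mathfrak s(b_1,b_2)|\Big)^2+\int_{|\beta_1|>Y}\Big(\int_\R|I(\beta)|\,d\beta_2\Big)^2d\beta_1\ll(1+Y)^{-\delta}
\end{equation}
converge, and the bound holds for all $Y\ge0$. For $1\le Y\le P^\eta$ we have
\begin{equation}\label{ms}
\sum_{m\in\Z}\big|r(m)-P^{n-2d}\mathfrak S_Y(m)\mathfrak J_Y(m/P^d)\big|^2\ll P^{2n-3d}Y^{-\delta}.
\end{equation}
\end{theorem}

\begin{proof}
Give $G=(\Q/\Z)\times\R$ the product of counting and Lebesgue measure. For $(b,\beta)\in G^2$ put $h=q(b)\max(1,|\beta|)$. If $Y\le2P^\eta$, the map $(b,\beta)\mapsto b+\beta P^{-d}$ sends $\{h\le Y\}$ onto $\M(Y)$. It is injective in each coordinate, and it multiplies $\cN$ by $P^{-3d}$. On this set, splitting into residue classes gives
\[S(b+\beta P^{-d})=\mathfrak s(b)I(\beta)+O(P^{-\kappa}).\]
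Computed on $G^2$, the error term has $\cN\ll Y^9P^{-2\kappa}\ll P^{-\eta}$.

Take $P=Y^{1/\eta}$ in Proposition \ref{minor}(i). This gives $\cN(\mathfrak sI\one_{Y<h\le2Y})\ll Y^{-\delta}$, and hence $\cN(\mathfrak sI\one_{h>Y})\ll Y^{-\delta}$. Now $\cN$ of a product of a function of $b$ and a function of $\beta$ factorises, and neither $\mathfrak s$ nor $I$ is zero. This proves \eqref{tails}.

Let $T_Y(\alpha_1)=P^{-d}A(b_1)\mathcal I(\beta_1)$ if $\alpha_1=b_1+\beta_1P^{-d}$ with $q(b_1),|\beta_1|\le Y$, and let $T_Y=0$ elsewhere. The estimates just proved and Proposition \ref{minor}(ii) give
\[\int_\T\Big|\int_\T S\,d\alpha_2-T_Y\Big|^2d\alpha_1\ll P^{-3d}Y^{-\delta}.\]
Parseval's identity turns this into \eqref{ms}.
\end{proof}

\section{Exponential sums of degree at least four}\label{high}

In this section we assume (C). For $L\ge1$ put
\[
H_j=L^{2^j},\qquad H=H_{d-1},\qquad \Delta=H_1\cdots H_{d-1}=\frac{H^2}{L^2},\qquad R_k=\prod_{j=1}^k\frac P{H_j},\qquad U_k=\frac{P^2}{H_{k+1}}.
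\]
Note that $R_{d-2}U_{d-2}=P^d/\Delta$.

\subsection{Differencing and covering}
The next two lemmas adapt Propositions 2.1 and 3.1 of \cite{DW}. We need to allow a pencil of forms, composite moduli, terms of lower degree and arbitrary sets of denominators.

\begin{lemma}\label{point}
Let $1\le k\le d-2$ and $q=r_1\cdots r_ku$, where $1\le r_j\le P/H_j$ and $u$ is square-free with $H_{k+1}\le u\le U_k$. Suppose that $a\in\Z^2$ satisfies
\[\gcd(a_1,a_2,u)=1,\qquad |q\alpha-a|\ll uR_kP^{-d}.\]
Let $g$ be a real polynomial of degree less than $d$. If $k<d-2$, assume that $g=0$ and that $u\ge P$ is prime. Then for every box $\mathcal B\subset[-P,P]^n$,
\[P^{-n}\sum_{x\in\mathcal B\cap\Z^n}\e(\alpha\cdot f(x)+g(x))\ll P^\varepsilon L^{-(n-\sigma)}.\]
\end{lemma}

\begin{proof}
For an integral form $F$, let $\nu_p(F)$ be the codimension of $\nabla F=0$ over $\overline\F_p$. There is $p_0=p_0(f)\ge d$ such that $\nu_p(a\cdot f)\ge n-\sigma$ whenever $p\mid u$ and $p>p_0$. Let $u_0\asymp u$ be the product of these primes. We may assume $u_0>1$, since otherwise $L\ll1$. Put
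\[\gamma_p=\frac{\log p}{\log u_0},\qquad \nu(F)=\sum_{p\mid u_0}\gamma_p\nu_p(F).\]
We use two facts, which are variants of Lemmas 4 and 1 of \cite{BHB}.

First, for each $p\mid u_0$ let $V_p\subset\mathbb A^n_{\F_p}$ have bounded degree and codimension at least $c_p$. Then for $1\le Z\ll u_0$,
\begin{equation}\label{count}
\#\{|h|\le Z:h\bmod p\in V_p\text{ for all }p\mid u_0\}\ll P^\varepsilon Z^{\,n-\sum\gamma_pc_p}.
\end{equation}
To see this, choose the coordinates of $h$ in turn, and at each stage select for each $p$ an irreducible component of the current slice of $V_p$. The next coordinate is either constant on that component or lowers its dimension. The selections, and the pattern of these alternatives, cost a factor $P^\varepsilon$. The $i$th coordinate is then determined modulo some $u_i\mid u_0$, where $\prod u_i\ge\prod p^{c_p}$. It has $O(1+Z/u_i)=O(Z^{1-\log u_i/\log u_0})$ values, and \eqref{count} follows.

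Secondly, if $3\le\deg F\le d<p$, the $h$ with $\nu_p(h\cdot\nabla F)\le\nu_p(F)-c$ form a variety of bounded degree and codimension at least $c$. Indeed, the cone $\{(h,x):\operatorname{Hess}F(x)h=0\}$ meets the diagonal in $\{\nabla F=0\}$, so its codimension is at least $\nu_p(F)$.

Let $\Sigma_0$ be the sum in the lemma. Let $\Sigma_j$ be the normalised sum obtained from it by differencing with shifts $r_1h_1,\dots,r_jh_j$, where $|h_i|\le H_i$. It is again a sum over a box. Van der Corput's inequality gives
\[|\Sigma_{j-1}|^2\ll\E_{|h_j|\le H_j}|\Sigma_j|.\]
Put $F_0=a\cdot f$ and $F_j=h_j\cdot\nabla F_{j-1}$. We claim that
\begin{equation}\label{ind}
\Sigma_j\ll P^\varepsilon H_j^{-\nu(F_j)}\qquad(0\le j\le k).
\end{equation}
The case $j=0$ is the lemma. Sort the $h_j$ by the numbers $c_p=\max(0,\nu_p(F_{j-1})-\nu_p(F_j))$. The two facts give $\E_{h_j}H_j^{-\nu(F_j)}\ll P^\varepsilon H_j^{-\nu(F_{j-1})}$. Since $H_j=H_{j-1}^2$, it remains to prove \eqref{ind} for $j=k$. Write $r=r_1\cdots r_k$ and $r\alpha=a/u+z$, so that $z\ll R_kP^{-d}$.

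If $k=d-2$, the phase of $\Sigma_k$ is quadratic with Hessian $M/u+O(P^{-2})$, where $M$ is the Hessian of $F_k$. Apply \eqref{weyl} with $Z=cH$, where $c$ is a small constant. As $H/P^2\le1/u$, every $y$ counted there satisfies $u\mid My$. By \eqref{count} we get $|\Sigma_k|^2\ll P^\varepsilon H^{-\nu(F_k)}$, as required.

If $k<d-2$, we use \cite[Lemma~2.3]{DW}, which follows from Deligne's bound by slicing and Poisson summation. It states that
\[P^{-n}\sum_xW(x/P)\e(G(x)/p)\ll(\sqrt p/P)^{\nu_p(F)}\]
if $p\ge P$ is prime, $G\in\Z[x]$ has degree in $[2,d]$ and leading form $F$, and $W$ is smooth with bounded support and bounded derivatives of order at most $n+1$. The phase of $\Sigma_k$ is $r\alpha\cdot\tilde f$, where $r\tilde f$ is the $k$-fold difference of $f$ and $\tilde f$ is integral. The function $z\cdot\tilde f(Py)$ has bounded derivatives for bounded $y$, so its exponential can be absorbed in $W$. The indicator function of the box is a fixed smooth weight times $\int_{\T^n}D(\xi)\e(\xi\cdot x)\,d\xi$, where $\int|D|\ll P^\varepsilon$. Writing $\xi=b/u+O(1/P)$, we absorb $\e(\xi\cdot x)$ in $G$ and $W$. Since $\sqrt u/P\le1/H_k$, this gives \eqref{ind}.
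\end{proof}

\begin{lemma}\label{cover}
Let $\cQ\subset[1,P^d]$ be a non-empty set of integers, and let $0<\tau\le1$. For all $\beta\in\T$ outside a set of measure $O(P^\varepsilon/(\tau\#\cQ))$, there are $\gg P^{-\varepsilon}\tau\#\cQ$ elements $q\in\cQ$ such that $|q\beta-a|\le\tau$ for some $a$ coprime to $q$.
\end{lemma}

\begin{proof}
The function $\sum_{q\in\cQ}\sum_{(a,q)=1}\psi((q\beta-a)/\tau)$ has Fourier coefficients $\tau\sum_qq^{-1}c_q(b)\widehat\psi(\tau b/q)$, where $c_q$ is Ramanujan's sum. Its mean is $\gg P^{-\varepsilon}\tau\#\cQ$. Since $|c_q(b)|\le\gcd(q,b)$, its variance is
\[
\ll\tau^2\sum_{q,q'\in\cQ}\frac1{qq'}\sum_{l\mid q,\ l'\mid q'}ll'\,\frac{\min(q,q')}{\tau\operatorname{lcm}(l,l')}\ll P^\varepsilon\tau\sum_{q\in\cQ}\sum_{q'\le q}\frac{\gcd(q,q')}q\ll P^\varepsilon\tau\#\cQ.
\]
Now apply Chebyshev's inequality.
\end{proof}

\subsection{The set of large values}
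Fix a small $\varepsilon_0>0$, on which implied constants may depend. Let
\[E=E(L)=\{\alpha\in\T^2:|S(\alpha)|>P^{\varepsilon_0}L^{-(n-\sigma)}\},\]
and let $\lambda(\alpha_1)$ be the measure of $\{\alpha_2:(\alpha_1,\alpha_2)\in E\}$. Then $\cN(\one_E)=\int\lambda^2$. No point to which Lemma \ref{point} applies lies in $E$.

\begin{lemma}\label{repel}
If $H\le P^{1/2-\varepsilon}$, then $\cN(\one_E)\ll H^{18}P^{-3d+O(\varepsilon)}$.
\end{lemma}

\begin{proof}
Let $q$ be a product of distinct primes in $(P^\varepsilon/2,P^\varepsilon]$ with
\[P^{d-(d+1)\varepsilon}H^{-4}\le q\le P^{d-d\varepsilon}H^{-4}.\]
Every divisor $q'\ge H^2$ of $q$ factorises as in Lemma \ref{point}, with $k=d-2$ and with $L^2$ in place of $L$. Indeed, assign its primes greedily to $u,r_1,\dots,r_{d-2}$ in this order. Until the primes run out, each factor comes within a factor $P^\varepsilon$ of its upper bound, and the product of these bounds is at least $P^d/H^4$.

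Suppose that $\alpha,\alpha'\in E$ and that $\alpha-\alpha'$ has order $q'\mid q$. We have
\[S(\alpha)\overline{S(\alpha')}=P^{-2n}\sum_{|h|\le2P}\sum_x\e\big((\alpha-\alpha')\cdot f(x)+\alpha\cdot(f(x+h)-f(x))\big),\]
where $x$ runs over a box. If $q'\ge H^2$, this is $O(P^{\varepsilon_0}L^{-2(n-\sigma)})$ by Lemma \ref{point}, a contradiction. As $q$ has $O(1)$ divisors, $E$ has $O(H^4)$ points in each coset of $q^{-1}\Z^2$ and $O(H^2)$ points in each coset of $\{0\}\times q^{-1}\Z$. Hence $\int\lambda\ll H^4/q^2$ and $\lambda\ll H^2/q$.
\end{proof}

\begin{lemma}\label{most}
If $H\le P^2/4$, then $\lambda(\alpha_1)\ll\Delta^3P^{-d+\varepsilon}$ outside a set of measure $O(\Delta^2P^{-d+\varepsilon})$.
\end{lemma}

\begin{proof}
Take $k=d-2$ if $H\le P/2$, and $k=d-3$ otherwise. In both cases $R_kU_k\gg P^d/\Delta$. Let $\cQ$ be the set of products $r_1\cdots r_ku$ with $r_j\le P/H_j$ and with $u\in(U_k/2,U_k]$ prime. By the divisor bound, $\#\cQ\gg P^{d-\varepsilon}/\Delta$.

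Apply Lemma \ref{cover} with $\tau=1/\Delta$. For $\alpha_1$ outside a set of the stated measure, there are $\gg P^{d-\varepsilon}/\Delta^2$ elements $q\in\cQ$ with $\|q\alpha_1\|\le\tau$. Apply Lemma \ref{cover} again, to $\alpha_2$ and these $q$, and then use Lemma \ref{point}.
\end{proof}

The exceptional set in Lemma \ref{most} is too large to ignore. We therefore construct suitable denominators for every $\alpha_1$.

\begin{lemma}\label{every}
If $H\ge P^{1/2}$, then $\lambda(\alpha_1)\ll H^{d+4}P^{-d+\varepsilon}$ for every $\alpha_1$.
\end{lemma}

\begin{proof}
The bound is trivial unless $H<P^{d/(d+4)}$, which forces $d\ge6$. Write $R=R_{d-2}$ and $U=U_{d-2}$. Then $L$ and $U/H$ exceed a fixed power of $P$, and
\[H^{10}\le P^d,\qquad R\ge P^{d-2}/H\ge H^4,\qquad HH_3\le P.\]
By Dirichlet's theorem there are coprime $a,q_1$ with $q_1\le P^d/H^4$ and $|q_1\alpha_1-a|\le H^4P^{-d}$.

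Let $\mathcal U$ be the set of square-free $u\in(U/2,U]$ coprime to $q_1$. Suppose that $Z_1,Z_2\ge1$ and $Z_1Z_2\le R$. By splitting each bound $P/H_j$ into two factors, we find sets $\mathcal R_i\subset[1,Z_i]$ of $\gg P^{-\varepsilon}Z_i$ integers coprime to $q_1$, such that every product $r'r''$ with $r'\in\mathcal R_1$, $r''\in\mathcal R_2$ has the form $r_1\cdots r_{d-2}$ with $r_j\le P/H_j$. In the first two cases below we show that
\begin{equation}\label{many}
\#\{q=r'r''u:\ \|q\alpha_1\|\le2/\Delta\}\gg P^{d-\varepsilon}H^{-2}\Delta^{-2}.
\end{equation}
Lemmas \ref{cover} and \ref{point} then give $\lambda(\alpha_1)\ll H^8P^{-d+\varepsilon}$, which is enough.

\emph{Case 1: $q_1>H^4$.} Take $Z_1=H^2$ and $Z_2=R/H^2$. Averaging over the triples $(r',r'',u)$, we have
\[\E\sum_{l\in\Z}\psi(\Delta(q\alpha_1-l))=\Delta^{-1}\sum_{b\in\Z}\widehat\psi(b/\Delta)\,\E\,\e(bq\alpha_1).\]
The terms with $|b|>\Delta P^\varepsilon$ are negligible. Recall Vinogradov's bilinear estimate \cite[Ch.~13]{IK}: for coefficients of size $O(P^\varepsilon)$,
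\[\sum_{x\le K}\sum_{y\le M}a_xb_y\,\e(xy\alpha_1)\ll P^\varepsilon KM\Big(\frac1{q_1}+\frac1K+\frac1M+\frac{q_1}{KM}\Big)^{1/2}.\]
Use it with $x=|b|r'$ and $y=r''u$. The terms $b\ne0$ contribute to the sum over $b$ at most
\[P^\varepsilon\Delta\Big(\frac1{q_1}+\frac1{\Delta H^2}+\frac{\Delta H^2}{P^d}+\frac{q_1}{P^d}\Big)^{1/2}\ll\frac{P^\varepsilon}L .\]
So a proportion $\gg1/\Delta$ of the triples satisfy $\|q\alpha_1\|\le1/\Delta$, and \eqref{many} follows.

\emph{Case 2: $H^2<q_1\le H^4$.} Take $Z_1=R/H^4$ and $Z_2=q_1$. Let $\mathcal V$ be the set of integers in $[1,q_1/\Delta]$ coprime to $q_1$. If $aq\equiv v\pmod{q_1}$ with $v\in\mathcal V$, then $\|q\alpha_1\|\le2/\Delta$. For a character $\chi$ modulo $q_1$, write $\mathcal V(\chi)$ for the average of $\chi$ over $\mathcal V$, and likewise for the other sets. The proportion of quadruples $(v,r',r'',u)$ satisfying the congruence is
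\[\frac1{\varphi(q_1)}\Big(1+O\Big(\sum_{\chi\ne\chi_0}|\mathcal V(\chi)\mathcal R_1(\chi)\mathcal R_2(\chi)\mathcal U(\chi)|\Big)\Big).\]
Thus \eqref{many} follows if the last sum is $o(1)$. Orthogonality and the divisor bound give
\[\sum_\chi|\mathcal R_2|^2\ll P^\varepsilon,\qquad\sum_\chi|\mathcal R_1\mathcal U|^2\ll P^\varepsilon,\qquad\sum_\chi|\mathcal R_1\mathcal V|^2\ll P^\varepsilon(1+H^7P^{2-d}).\]
By Burgess \cite{Bu}, a non-principal character modulo $q_1$ has sum $O(Z^{2/3}q_1^{1/9+\varepsilon})$ over $[1,Z]$. By M\"obius inversion the same holds for the sum over square-free integers.

If $q_1>H^3$, then $\mathcal V(\chi)\ll P^\varepsilon L^{-2/3}$, and Cauchy's inequality finishes the argument. If $q_1\le H^3$, then $\mathcal U(\chi)\ll P^\varepsilon(H/P)^{2/3}$, and the sum is
\[\ll P^\varepsilon\big((H/P)^{2/3}+H^{25/6}P^{1/3-d/2}\big).\]
This is $o(1)$ because $H<P^{d/(d+4)}$ and $d\ge6$.

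\emph{Case 3: $q_1\le H^2$.} Let $p$ be the largest prime factor of $q_1$, with $p=1$ if $q_1=1$. No prime factor of $q_1/p$ exceeds $H$. Hence $q_1/p=m_1m_2m_3$ with $m_j\le H\le P/H_j$. Put $m_j=1$ for $j>3$. We apply Lemma \ref{point} with $k=d-2-i$, choosing $i$ and $u$ as follows.

If $p\le U$, let $i=0$ and let $u$ run over $\gg P^{-\varepsilon}U/p$ square-free multiples of $p$ with $U\ll u\le U$.

If $p>U$, then $p\ge P$, $H>P^{2/3}$ and $d\ge10$. Take $u=p$, and let $i\ge1$ be least with $2^i\ge d/8$. Then $pH_{k+1}\le H^{2+8/d}\le P^2$, so $u\le U_k$. Also $d>2^{i+2}\ge3i+5$.

In both situations $k\ge3$, $R_k\ge H^4$ and $P^{2i}\le H^{d-4}$. There are $\gg P^{-\varepsilon}pR_k/H^4$ integers $m=m_1'\cdots m_k'\le pR_k/H^4$ with $m_jm_j'\le P/H_j$ for all $j$. The numbers $q=(u/p)q_1m$ factorise as required and satisfy $\|q\alpha_1\|\le uR_kP^{-d}$. There are $\gg P^{-\varepsilon}UR_k/H^4$ of them. Use Lemma \ref{cover} with $\tau=UR_kP^{-d}$. Since $UR_k\ge P^{d-i}/H^2$, we obtain
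\[\lambda(\alpha_1)\ll\frac{P^{d+\varepsilon}H^4}{(UR_k)^2}\le H^8P^{2i-d+\varepsilon}\le H^{d+4}P^{-d+\varepsilon}.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{minor} in case (C)}
For $P^{1/2}\le H\le P^2/4$, Lemmas \ref{most} and \ref{every} give
\[
\cN(\one_E)\ll P^\varepsilon\big(\Delta^6P^{-2d}+\Delta^2H^{2d+8}P^{-3d}\big)\ll P^{-3d+\varepsilon}H^{2d+12}L^{-4}\le P^{-3d+\varepsilon}L^{2(n-\sigma)-4}.
\]
The last step is assumption (C). The same bound holds for $H\le P^{1/2}$, by Lemma \ref{repel} and the fact that $E(L)$ increases with $L$. Put $\varrho=1-2/(n-\sigma)$. For $H\asymp P^2$ we have $|S|^{2\varrho}\ll P^{-3d}$ outside $E(L)$. Summing over dyadic $L$ therefore gives
\[\cN(|S|^{\varrho})\ll P^{-3d+3\varepsilon_0}.\]
Since $\varepsilon_0$ is arbitrary, \eqref{birch} yields $\cN(S\one_\m)\ll P^{-3d-\delta}$. This implies both (i) and (ii).\qed

\section{Exponential sums for pairs of quadratic forms}\label{quad}

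Case (B) is quickly settled. We have $\cN(\one_{\M(2Y)})\ll Y^5P^{-6}$, while $|S|^2\ll P^\varepsilon Y^{-11/2}$ outside $\M(Y)$ by \eqref{birch}. As $\M(P^2)=\T^2$, a dyadic sum gives $\cN(S\one_\m)\ll P^{-6-\delta}$.

We assume (A) for the rest of this section. Let $M_i$ be the Hessian of $f_i$. By smoothness, $M_2$ is invertible and $\theta=M_2^{-1}M_1$ has distinct eigenvalues $\theta_1,\dots,\theta_n$.

\subsection{Approximation in the algebra of the pencil}
The algebra $K=\Q[\theta]$ is a product of number fields $K_i$, of degrees $n_i$ and with rings of integers $\cO_i$. For $y\in K\otimes\R$, let $y_j$ be its image under $\theta\mapsto\theta_j$. On $K_i\otimes\R$, let $|y|$ be the largest modulus of a conjugate. Put $\ell(\alpha)=\alpha_1\theta+\alpha_2$ and
\[
\mu_i(\alpha)=\min_{(v,y)\in\cO_i^2\setminus\{0\}}\max\big(|v|/P,\ P|\ell(\alpha)v-y|\big),\qquad\Theta(\alpha)=\prod_i\mu_i(\alpha)^{-n_i}.
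\]
Minkowski's theorem gives $\mu_i\ll1$. Hence a minimising pair has $v\ne0$, and $\mu_i\ge1/P$.

Two $K_i$-independent pairs satisfy $|vy'-v'y|\ge1$. So the lattice of vectors $(v/P,P(\ell(\alpha)v-y))$ has $(n_i+1)$th successive minimum $\gg1$, and it has $O(\mu_i^{-n_i})$ points in any fixed ball. Identify the $K$-module $\Q^n$ with $K$ in such a way that $M_2^{-1}\Z^n\subset\prod\cO_i$. Then \eqref{weyl} with $Z=P$ gives
\begin{equation}\label{theta}
|S(\alpha)|^2\ll P^{-n+\varepsilon}\Theta(\alpha).
\end{equation}

\begin{lemma}\label{moments}
Uniformly in $\alpha_1$ and in $1\le Y\le P$,
\[\int_0^1\Theta^{2/n}\,d\alpha_2\ll P^\varepsilon,\qquad\int_{[0,1]^2\setminus\M(Y)}\Theta^{6/n}\,d\alpha\ll P^{2+\varepsilon}Y^{-2}.\]
\end{lemma}

\begin{proof}
For each $\alpha$, combine the minimising pairs into one pair $(v,y)\in K^2$. Then $v$ is invertible and $P^{-n}\ll|v_j|\ll P$. At the cost of a factor $P^\varepsilon$, we restrict to those $\alpha$ for which $\mu_i(\alpha)\asymp\mu_i$ and $V_j/2<|v_j|\le V_j$, for fixed numbers $\mu_i$ and $V_j$. For $j$ belonging to $K_i$ we then have
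\[|\ell(\alpha)_j-y_j/v_j|\le\rho_j,\qquad\text{where }\rho_j\asymp\frac{\mu_i}{PV_j}\text{ is fixed and }V_j^2\rho_j\ll\mu_i^2.\]
List the $\mu_i$, with multiplicities $n_i$, as $\mu_{(1)}\le\dots\le\mu_{(n)}$. Fix an integer $D\ge1$ such that $D\theta$ is integral.

\emph{Packing.} Let $K'$ be a product of some of the $K_i$, and let $i,j$ now run over the corresponding indices. Let $\mathcal F$ be the set of $\zeta=y/v\in K'$ with $v,y$ integral, $v$ invertible and $|v_j|\le V_j$. For $T\ge1$ consider the convex sets
\[C_\zeta(T)=\{\alpha\in\R^2:|\ell(\alpha)_j-\zeta_j|\le T\rho_j\text{ for all }j\}\qquad(\zeta\in\mathcal F),\]
and let $\mathcal E(T)$ be their union. Translation by $D\Z^2$ permutes these sets. Distinct $\zeta,\zeta'\in\mathcal F$ satisfy $|\zeta_j-\zeta_j'|\ge V_j^{-2}$ for some $j$. Hence the sets are disjoint for $T\le T_0=c/\max_i\mu_i^2$, where $c>0$ is a small constant. For such $T$, the set $C_\zeta(T_0)$ contains a homothetic copy of $C_\zeta(T)$ with ratio $\gg T_0/T$, centred at any point of $C_\zeta(T)$.

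Take $K'=K_i$. It follows that $\mathcal E(T)$ has density $O(T\mu_i^2)$ on every line whose direction $\beta$ is rational with $\ell(\beta)\ne0$ in $K_i$. If $n_i\ge2$, it also has density $O(T^2\mu_i^4)$ in the plane. These bounds are trivial for $T>T_0$. The first assertion of the lemma follows on taking $\beta=(0,1)$, since $\Theta^{2/n}\ll\mu_{(1)}^{-2}$.

From now on we form $K'$ by taking the fields in order of increasing $\mu_i$, stopping as soon as $m=\dim K'\ge3$. Then $T_0=c\mu_{(3)}^{-2}$, and
\begin{equation}\label{dens}
\mathcal E(T)\text{ has density }O(T^2\mu_{(1)}^2\mu_{(2)}^2).
\end{equation}
If the first field has degree at least $2$, this has just been shown. If it is $\Q$, with eigenvalue $\theta_1$, its condition is constant on lines of direction $(1,-\theta_1)$, and we apply the bound for the second field on these lines.

Since $\Theta^{6/n}\ll(\mu_{(1)}\mu_{(2)}\mu_{(3)})^{-2}$, the bound \eqref{dens} suffices when $T_0\le P^\varepsilon$. So assume $T_0>P^\varepsilon$. We separate the $\alpha$ according to whether $\zeta=y/v$ lies in $\ell(\Q^2)$.

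\emph{Fractions outside $\ell(\Q^2)$.} Let $\mathcal F^*$ be the set of classes modulo $\ell(D\Z^2)$ of the $\zeta\in\mathcal F\setminus\ell(\Q^2)$ with $C_\zeta(1)\ne\varnothing$. Let $a_0$ be the area of $C_0(1)$. The $\alpha$ in question have measure $O(a_0\#\mathcal F^*)$.

For each such $\zeta=y/v$ there are $\gg T_0/\log P$ primes $r\in(T_0/4,T_0/2]$ not dividing the norm of $v$. For these, $r\zeta\in\mathcal F$ has the same denominator ideal as $\zeta$, and $C_{r\zeta}(T_0)$ has area $\gg T_0^2a_0$.

A given class $\zeta^*$ equals $r\zeta$ for only $O(\log P)$ such pairs $(r,\zeta)$. Indeed, fix an invertible $v$ with $|v_j|\le V_j$ in the denominator ideal of $\zeta^*$. Then
\[v\wedge D\theta v\wedge v\zeta^*=r\,(v\wedge D\theta v\wedge v\zeta)\]
is a non-zero integral vector of size $P^{O(1)}$ which is divisible by $r$. This leaves $O(\log P)$ values of $r$. Moreover $r$ and $\zeta^*$ determine the class of $\zeta$: as $r$ is large, $\ell(Da)/r$ has denominator prime to $r$ only if $r\mid a$.

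Disjointness and \eqref{dens} now give $T_0^3a_0\#\mathcal F^*\ll P^\varepsilon T_0^2\mu_{(1)}^2\mu_{(2)}^2$. Hence these $\alpha$ have measure $O(P^\varepsilon(\mu_{(1)}\mu_{(2)}\mu_{(3)})^2)$, and they contribute $O(P^\varepsilon)$.

\emph{Fractions in $\ell(\Q^2)$.} Let $\zeta=\ell(a/q)$ with $\gcd(a_1,a_2,q)=1$. Put $\alpha=a/q+z$ and $Z=\max(1,P^2|z|)$, so that $qZ>Y$. The linear forms $\ell(\cdot)_j$ are pairwise independent. Hence $|\ell(z)_j|\gg|z|$ for all but at most one $j$. Similarly, for $p\mid q$, all but at most one of the $p$-adic conjugates of $D\ell(a)$ have bounded valuation, and this valuation is zero for large $p$.

Let $F(a)$ be the norm of $D\ell(a)$ from $K'$, which is a separable binary form, and put $g=\gcd(q,F(a))$. Since $v\ell(a)/q$ is integral, we deduce that $\prod_j|v_j|\gg q^m/g$. As $\mu_i\gg|v_j|P^{-1}\max(1,P^2|\ell(z)_j|)$ and $m\ge3$,
\[\Theta^{6/n}\ll(\mu_{(1)}\cdots\mu_{(m)})^{-6/m}\ll P^6q^{-6}g^2Z^{-4}.\]
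Summing over primitive $a$ modulo $q$, we have $\sum g^2\le q\sum g\ll q^{3+\varepsilon}$. Dyadic ranges $q\asymp Q_0$ and $Z\asymp Z_0$ therefore contribute $O(P^2Q_0^{-2+\varepsilon}Z_0^{-2})$. Summing over $Q_0Z_0\gg Y$ completes the proof.
\end{proof}

Let $\mathcal A\subset\T^2$ be disjoint from $\M(Y)$, where $Y\le P$. By \eqref{theta}, Cauchy's inequality, Lemma \ref{moments} and H\"older's inequality,
\[\cN(|S|^{6/n}\one_{\mathcal A})\ll P^{-6+\varepsilon}\int_{\mathcal A}\Theta^{4/n}\ll P^{-6+\varepsilon}\big(P^4Y^{-4}\operatorname{meas}\mathcal A\big)^{1/3}.\]
For $\mathcal A\subset\M(2Y)$ this is $O(P^{-6+\varepsilon}Y^{-1/3})$. Decomposing dyadically up to $Y=P$, we obtain
\begin{equation}\label{unif}
\cN(|S|^{6/n}\one_{\mathcal A})\ll P^{-6+\varepsilon}\big(P^{-\eta/3}+(\operatorname{meas}\mathcal A)^{1/3}\big)\qquad(\mathcal A\subset\m).
\end{equation}
This proves Proposition \ref{minor}(i) for $n\ge6$. Together with \eqref{birch}, it proves (ii) for $n\ge7$. It remains to prove (ii) for $n=6$, which we now assume.

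\subsection{Complete sums}
Put $F(a)=a_1\det(a_1M_1+a_2M_2)$. For $\mathbf c=(c,c')\in\Z^{12}$ define
\[
G_q(a;c)=\sum_{x\bmod q}\e\Big(\frac{a\cdot f(x)+c\cdot x}q\Big),\qquad \cC_q(\mathbf c)=q^{-15/2}\sum_{a_1,a_2,a_2'}G_q(a_1,a_2;c)\overline{G_q(a_1,a_2';c')}.
\]
The last sum is over residues modulo $q$ with $F(a_1,a_2)F(a_1,a_2')$ coprime to $q$. By the Chinese remainder theorem, $\cC_q(\mathbf c)$ is multiplicative in $q$. The idea of bounding an exceptional locus by moments, used in the next proof, appears in work of Xu \cite{Xu}.

\begin{lemma}\label{strat}
There is a closed subscheme $\mathcal Z\subset\mathbb A^{12}_\Z$ such that the following hold for all large primes $p$. We have $\dim\mathcal Z_{\F_p}\le9$. We have $\cC_p(\mathbf c)\ll1$ for $\mathbf c\notin\mathcal Z(\F_p)$, and $\cC_p(\mathbf c)\ll p^{1/2}$ for all $\mathbf c$. Finally, $\E_{\mathbf c\bmod p}\,\cC_p(\mathbf c)\ll p^{-9/2}$.
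\end{lemma}

\begin{proof}
The last assertion holds because $G_p(a;c)$ has average $1$ in $c$. Put
\[\Lambda(s)=\det(M_1+sM_2),\qquad R_c(s)=c^{\mathsf T}(M_1+sM_2)^{-1}c=\sum_{j=1}^6\frac{L_j(c)^2}{s+\theta_j},\]
where the $L_j$ are independent linear forms over $\overline\Q$. Evaluate the Gauss sums, put $a_2=a_1s$ and $a_2'=a_1t$, and sum over $a_1$. This gives
\begin{equation}\label{curve}
\cC_p(\mathbf c)=p^{-1/2}\sum_{\substack{s,t\in\F_p\\\Lambda(s)\Lambda(t)\ne0}}\Big(\frac{\Lambda(s)\Lambda(t)}p\Big)\Big(\one_{R_c(s)=R_{c'}(t)}-\frac1p\Big).
\end{equation}
Weil's bound gives $\sum_s(\frac{\Lambda(s)}p)\ll p^{1/2}$, and $R_c$ is non-constant for $c\ne0$. Hence $\cC_p\ll p^{1/2}$ in all cases.

Suppose that the $\theta_j$ and $L_j$ are defined over $\F_p$, and fix $c'\ne0$. Then \eqref{curve} has the form
\[p^{-1/2}\sum_s\Big(\frac{\Lambda(s)}p\Big)\,g\Big(\sum_j\frac{y_j}{s+\theta_j}\Big),\qquad y_j=L_j(c)^2,\]
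where $g$ is bounded and has mean zero on $\F_p$. Let $y$ be uniform in $\F_p^6$. By Cauchy's determinant formula, the arguments of $g$ at any six distinct values of $s$ are independent and uniform. So the sixth moment in $y$ is $O(1)$. The map $c\mapsto y$ is at most $64$-to-one, and therefore
\begin{equation}\label{six}
\sum_{c\in\F_p^6}|\cC_p(c,c')|^6\ll p^6\qquad(c'\ne0).
\end{equation}

For $c,c'\ne0$, consider the curve $R_c(s)=R_{c'}(t)$, $\Lambda(s)\Lambda(t)\ne0$, and its double cover $z^2=\Lambda(s)\Lambda(t)$. Let $\mathcal Z_0$ be the constructible set of $\mathbf c$ for which the cover has more geometric irreducible components than the curve. Outside $\mathcal Z_0$, Weil's bound and \eqref{curve} give $\cC_p\ll1$. On $\mathcal Z_0$ they give $\cC_p\gg p^{1/2}$, provided that all geometric components of both curves are defined over $\F_p$.

Suppose that $\mathcal Z_0$ contains an irreducible variety over $\overline\Q$ of dimension at least $10$. After a generically finite base change and shrinking, all geometric components of both curves are defined over the base. Choose a number field over which these data, the $\theta_j$ and the $L_j$ are defined, and a large prime $p$ which splits completely in it. By the Lang--Weil estimate, $\cC_p\gg p^{1/2}$ at $\gg p^{10}$ points with $c'\ne0$. This contradicts \eqref{six}. We may thus take $\mathcal Z$ to be the closure of $\mathcal Z_0\cup\{c=0\}\cup\{c'=0\}$.
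\end{proof}

\subsection{Six variables}
Put $Q=P^{4/3+\kappa}$. Let $\cQ$ be the set of products $q=p_1p_2$ of primes with $p_1/P^{1/10}$ and $p_2P^{1/10}/Q$ in $(1,2]$. Define
\[
\Psi(\alpha)=\E_{q\in\cQ}\,\frac{P^4}{q^2}\sum_{\substack{a\in\Z^2\\\gcd(F(a),q)=1}}\psi\big(P^2(\alpha_1-a_1/q)\big)\,\psi\big(P^2(\alpha_2-a_2/q)\big).
\]

\begin{lemma}\label{jut}
We have $\int_{\T^2}|1-\Psi|^2\ll P^{-3\kappa+\varepsilon}$.
\end{lemma}

\begin{proof}
The mean of $\Psi$ is $1+O(P^{-1/10})$. Modulo a prime $p$, the admissible $a$ fill all but $O(1)$ of the $p+1$ punctured lines through the origin. Hence, with $F^*(b)=F(b_2,-b_1)$,
\[\widehat\Psi(b)\ll|\widehat\psi(b_1/P^2)\widehat\psi(b_2/P^2)|\cdot\E_q\,q^{-2}\gcd(q,b_1,b_2)\gcd(q,F^*(b)).\]
Only $|b|\le P^{2+\varepsilon}$ matters. If $F^*(b)\ne0$, the average is $O(P^\varepsilon Q^{-2}\min(Q,\gcd(b_1,b_2)))$. The remaining $b\ne0$ lie on $O(1)$ lines, and for them it is $O(P^\varepsilon/Q)$. So $\sum_{b\ne0}|\widehat\Psi(b)|^2\ll P^\varepsilon(P^4Q^{-3}+P^2Q^{-2})$.
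\end{proof}

\begin{lemma}\label{kloo}
We have $\int_\T|\int_\T S\Psi\,d\alpha_2|^2d\alpha_1\ll P^{-6-1/50}$.
\end{lemma}

\begin{proof}
There are $O(Q^2/P^2)$ reduced fractions $a_1/q$ with $q\in\cQ$ within $P^{-2}$ of any given $\alpha_1$. By Cauchy's inequality, the integral is therefore $\ll P^\varepsilon\sup_{|\beta|\le1}\E_qV_q$, where
\[V_q=q^{-3}\sum_{a_1\bmod q}\Big|\sum_{\substack{a_2\bmod q\\\gcd(F(a),q)=1}}S(a/q+\beta P^{-2})\Big|^2.\]
Put $W_0(y)=w(y)\e(\beta\cdot f(y))$ and $W(y,y')=W_0(y)\overline{W_0(-y')}$. Poisson summation gives
\[V_q=q^{-15/2}\sum_{\mathbf c\in\Z^{12}}\widehat W(P\mathbf c/q)\,\cC_q(\mathbf c).\]
The derivatives of $W$ of order $j$ are $O_j(P^{\kappa j})$. So we may restrict to $|\mathbf c|\le C=P^{1/3+3\kappa}$ with negligible error. We separate $q$ from $\mathbf c$ by writing
\[q^{-15/2}\widehat W(P\mathbf c/q)=Q^{-15/2}\int_{|\mathbf y|\ll1}(q/Q)^{9/2}W(q\mathbf y/Q)\,\e(-P\mathbf c\cdot\mathbf y/Q)\,d\mathbf y.\]
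Now $Q^{-15/2}C^{12}=P^{-6+57\kappa/2}$. It thus suffices to show that, for any bounded $\gamma_q$,
\begin{equation}\label{ls}
\E_{|\mathbf c|\le C}\big|\E_q\gamma_q\cC_q(\mathbf c)\big|\ll P^{-1/20+\varepsilon}.
\end{equation}

Fix $p_2$. As $C\le p_2$, a proportion $O(C^{-3})$ of the $\mathbf c$ lie in $\mathcal Z(\F_{p_2})$. They contribute $O(Q^{1/2}C^{-3})=O(P^{-1/3})$. For the other $\mathbf c$ we have $\cC_{p_2}\ll1$. By Cauchy's inequality, the square of their contribution is
\[\ll\E_{p_1,p_1'}\big|\E_{|\mathbf c|\le C}\,\cC_{p_1}(\mathbf c)\overline{\cC_{p_1'}(\mathbf c)}\big|.\]
By Lemma \ref{strat}, $|\cC_p|^2$ has average $O(1)$ modulo $p$. So the terms $p_1=p_1'$ contribute $O(P^{-1/10+\varepsilon})$. For $p_1\ne p_1'$, cover the range of $\mathbf c$ by cubes of side $p_1p_1'$. The complete cubes contribute $O(P^{-9/10})$, and those on the boundary contribute $O(p_1p_1'/C)=O(P^{-2/15})$. This proves \eqref{ls}.
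\end{proof}

\begin{proof}[Proof of Proposition \ref{minor}(ii) for $n=6$]
Call $\alpha_1$ exceptional if $\int|1-\Psi|^2d\alpha_2>P^{-2\kappa}$, or if it lies in the projection of $\M(P^{1-\kappa/2})$. By Lemma \ref{jut}, such $\alpha_1$ have measure $O(P^{-\kappa+\varepsilon})$. By \eqref{unif}, they contribute $O(P^{-6-\delta})$.

For any other $\alpha_1$ the whole fibre lies in $\m$, and
\[\Big|\int S\,d\alpha_2\Big|^2\ll\Big|\int S\Psi\,d\alpha_2\Big|^2+P^{-2\kappa}\int|S|^2\,d\alpha_2.\]
Integrate over these $\alpha_1$. Lemma \ref{kloo} bounds the first term. By \eqref{theta} and Lemma \ref{moments} with $Y=P^{1-\kappa/2}$, the second contributes $O(P^{-6-\kappa+\varepsilon})$.
\end{proof}

\section{Proof of the asymptotic expansion}

\subsection{Exponential sums over sums of two squares}
For $m\ge1$, let $\vartheta(m)=1$ if $x_0^2+x_1^2=mx_2^2$ has a rational point, and let $\vartheta(m)=0$ otherwise. Thus $\vartheta$ is the indicator function of the sums of two squares. Let $\mathcal S_p$ be the set of non-zero elements of $\Z_p$ which are sums of two squares in $\Q_p$, and put
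\[C_0=2^{-1/2}\prod_{p\equiv3\,(4)}(1-p^{-2})^{-1/2}.\]
We write $b_p$ for the $p$-primary part of $b\in\Q/\Z$.

\begin{lemma}\label{sd}
There are numbers $\lambda_j(b)\ll_jq(b)^{-1+\varepsilon}$ such that, for fixed $A_0,J\ge1$, for $y\ge3$ and for $q(b)\le(\log y)^{A_0}$,
\[\sum_{m\le y}\vartheta(m)\e(-bm)=\sum_{0\le j<J}\lambda_j(b)\int_2^y\frac{dv}{(\log v)^{j+1/2}}+O_{A_0,J}\Big(\frac y{(\log y)^{J+1/2}}\Big).\]
Moreover $\lambda_0(b)=C_0\prod_p\E_{u\in\mathcal S_p}\e(-b_pu)$.
\end{lemma}

\begin{proof}
Put $q=q(b)$ and write $m=m_1m_2$, where $m_1\mid(2q)^\infty$ and $\gcd(m_2,2q)=1$. The terms with $m_1>\sqrt y$ contribute $O(y^{3/4+\varepsilon})$. If $\vartheta(m_2)=1$, then $m_2$ lies in the group $\mathcal G$ of units modulo $4q$ that are $1$ modulo $4$.

Let $\chi$ be a character modulo $4q$ which is non-trivial on $\mathcal G$, and let $\chi_4$ be the non-trivial character modulo $4$. Then
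\[\Big(\sum_m\frac{\vartheta(m)\chi(m)}{m^s}\Big)^2=L(s,\chi)L(s,\chi\chi_4)\prod_{p\equiv3\,(4)}\big(1-\chi(p)^2p^{-2s}\big)^{-1},\]
and neither $L$-function has a pole. The classical zero-free region, Siegel's theorem and Perron's formula show that the partial sums of $\vartheta\chi$ save any power of the logarithm. We may therefore replace $\e(-bm)$ by
\[k_b(m_1)=\E_{c\in\mathcal G}\,\e(-bm_1c)\ll1/\varphi\big(q/\gcd(q,m_1)\big).\]
The resulting Dirichlet series is $G_b(s)\sum_m\vartheta(m)m^{-s}$, where
\[G_b(s)=\sum_{m_1\mid(2q)^\infty}\frac{\vartheta(m_1)k_b(m_1)}{m_1^s}\Big/\sum_{m_1\mid(2q)^\infty}\frac{\vartheta(m_1)}{m_1^s}.\]
For $\Re s\ge3/4$ this function is holomorphic and $O(q^{\varepsilon-\min(1,\Re s)})$. The Selberg--Delange theorem \cite[Ch.~II.5]{Te}, with exponent $1/2$ and majorant $\vartheta$, now gives the expansion uniformly in $b$. Each $\lambda_j(b)$ is a fixed linear combination of derivatives of $G_b$ at $1$, so Cauchy's estimate gives the stated bound.

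Finally, $\lambda_0(b)=C_0G_b(1)$. The set $\prod_{p\mid2q}\mathcal S_p$ is the disjoint union, over $m_1$ with $\vartheta(m_1)=1$, of the multiples by $m_1$ of the units that are $1$ modulo $4$. The volumes of these pieces are proportional to $1/m_1$. Hence $G_b(1)=\prod_p\E_{u\in\mathcal S_p}\e(-b_pu)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\Xi(P)$ be the sum of $\vartheta(f_1(x))$ over the $x\in\Z^n$ with $|x|\le P$, $f_2(x)=0$ and $f_1(x)>0$. Fix $C\geq1$ such that $r(m)=0$ for $|m|>CP^d$. Then
\[\Xi(P)=\sum_{0<m\le CP^d}\vartheta(m)r(m)+O(P^{n-d-\delta}).\]
The error term occurs only for $(d,n)=(2,6)$. There it counts zeros of $f_2$ with $P<|x|\le P+2P^{1-\kappa}$, and it is bounded by Birch's theorem \cite{Bi} for one quadratic form.

Take $Y=(\log P)^{A_0}$. By \eqref{ms} and Cauchy's inequality,
\[\Xi(P)=P^{n-2d}\sum_{q(b)\le Y}A(b)\sum_{0<m\le CP^d}\vartheta(m)\e(-bm)\mathfrak J_Y(m/P^d)+O(P^{n-d}Y^{-\delta}).\]
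By \eqref{tails} we have $\sum_{q(b)\le Y}|A(b)|\ll Y$ and $\mathfrak J_Y,\mathfrak J_Y'\ll Y^2$. Moreover $\mathfrak J_Y$ is within $O(Y^{-\delta})$ of a function $\rho$ in $L^2(\R)$. By \eqref{tails} and Lemma \ref{sd}, the series
\[\mathbb L_j=\sum_{b\in\Q/\Z}A(b)\lambda_j(b)\]
converge absolutely, with tails $O_j(Y^{-\delta})$. Estimate the terms $m\le P^{d-1}$ trivially, and apply Lemma \ref{sd} and partial summation to the rest. This gives
\begin{equation}\label{xi}
\frac{\Xi(P)}{P^{n-d}}=\sum_{0\le j<J}\mathbb L_j\int_{1/P}^C\frac{\rho(u)\,du}{(d\log P+\log u)^{j+1/2}}+O\big(Y^{-\delta}+Y^3(\log P)^{-J}\big).
\end{equation}
Choosing first $A_0$ and then $J$ large makes the error smaller than any prescribed power of $1/\log P$. In the integrals, $|\log u|\le\frac12d\log P$, and $\rho(u)|\log u|^i$ is integrable on $(0,C)$ for every $i$. Taylor's theorem therefore expands $\Xi(P)/P^{n-d}$ to all orders in the powers $(\log P)^{-j-1/2}$.

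Theorem \ref{meansq} with $Y=1$ gives $\sum_mr(m)^2\ll P^{2n-3d}$. In particular, there are $O(t^{n-3d/2})$ points of $B$ of height at most $t$ with $f_1=0$. Since $d$ is even, M\"obius inversion gives
\[N(\phi,t)=\frac12\sum_{l\le t}\mu(l)\,\Xi(t/l)+O(t^{n-3d/2}).\]
As $\Xi(P)\ll P^{n-d}$ and $n-d\ge4$, the terms $l>\sqrt t$ contribute $O(t^{n-d-1})$. In the other terms we insert the expansion of $\Xi$ and expand $(\log t-\log l)^{-j-1/2}$. All the series $\sum_l\mu(l)(\log l)^il^{d-n}$ converge absolutely, and the theorem follows.\qed

\section{The leading constant}

Let $\omega_\infty$ and $\omega_p$ be the Leray measures on the parts of $f_2=0$ lying in $[-1,1]^n$ and in $\Z_p^n$. They are the weak limits of $(2\epsilon)^{-1}\one_{|f_2|\le\epsilon}\,dx$ as $\epsilon\to0$, and of $p^k\one_{p^k\mid f_2}\,dx$ as $k\to\infty$. These limits exist and are finite because $f_2$ is non-singular and $n>d$. Put
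\[\mathfrak J=\omega_\infty\{f_1>0\},\qquad\ell_p=\omega_p\{f_1\in\mathcal S_p\}.\]
These are the densities denoted by the same letters in \cite{SV}.

\begin{theorem}\label{constant}
Under the assumptions of Theorem \ref{main},
\[c_0=\frac{\mathfrak J}{\sqrt{\pi d}}\prod_p\Big(1-\frac1{p^{n-d}}\Big)\Big(1-\frac1p\Big)^{-1/2}\ell_p,\]
where the primes are taken in increasing order. If $\phi$ has a smooth fibre with a rational point, then $c_0>0$.
\end{theorem}

\begin{proof}
By Fourier inversion, $\mathcal I(\beta)=\int\e(\beta f_1)\,d\omega_\infty$ whenever the integral defining $\mathcal I(\beta)$ converges absolutely. By \eqref{tails} this holds for almost every $\beta$. So $\rho$ is the density of the image of $\omega_\infty$ under $f_1$, and \eqref{xi} gives
\[c_0=\frac{\mathbb L_0\,\mathfrak J}{2\zeta(n-d)\sqrt d}.\]

The series $\mathbb L_0=\sum_{b_1,b_2}\mathfrak s(b_1,b_2)\lambda_0(b_1)$ converges absolutely, and its terms factor over the primes. For $b_1\in\Q_p/\Z_p$, orthogonality gives
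\[\sum_{b_2\in\Q_p/\Z_p}\mathfrak s(b_1,b_2)=\int\e(b_1f_1)\,d\omega_p.\]
These numbers are square-summable by \eqref{tails}. Parseval's identity on $\Z_p$ and Lemma \ref{sd} therefore yield the absolutely convergent product
\[\mathbb L_0=C_0\prod_p\frac{\ell_p}{\operatorname{vol}\mathcal S_p}.\]
The volume of $\mathcal S_p$ is $1/2$ for $p=2$, it is $1$ for $p\equiv1\pmod4$, and it is $(1+1/p)^{-1}$ for $p\equiv3\pmod4$. Since $L(1,\chi_4)=\pi/4$, we get
\[\prod_p\Big(1-\frac1p\Big)^{-1/2}\operatorname{vol}\mathcal S_p=\frac{\sqrt\pi}2\,C_0,\]
and the formula for $c_0$ follows.

A smooth fibre with a rational point gives a non-singular integral zero of $f_2$ at which $f_1$ is positive and lies in every $\mathcal S_p$. These conditions are open and are preserved by scaling. Hence $\mathfrak J$ and all the $\ell_p$ are positive, and so is $c_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. Ser. A 265 (1962), 245--263.
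\bibitem{BHB} T. D. Browning and D. R. Heath-Brown, \emph{Rational points on quartic hypersurfaces}, J. reine angew. Math. 629 (2009), 37--88.
\bibitem{BP} T. D. Browning and S. Prendiville, \emph{Improvements in Birch's theorem on forms in many variables}, J. reine angew. Math. 731 (2017), 203--234.
\bibitem{Bu} D. A. Burgess, \emph{The character sum estimate with $r=3$}, J. London Math. Soc. (2) 33 (1986), 219--226.
\bibitem{Da} H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd ed., Cambridge University Press, 2005.
\bibitem{DLS} K. Destagnol, J. Lyczak and E. Sofos, \emph{Local solubility in generalised Ch\^atelet varieties}, arXiv:2504.11388.
\bibitem{DW} Y. Diao and L. Wurzinger, \emph{Forms and polynomial covers in many variables}, arXiv:2611.33114.
\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on non-singular hypersurfaces}, Proc. Indian Acad. Sci. Math. Sci. 104 (1994), 13--29.
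\bibitem{HBP} D. R. Heath-Brown and L. B. Pierce, \emph{Simultaneous integer values of pairs of quadratic forms}, arXiv:1309.6767.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{Ju} M. Jutila, \emph{Transformations of exponential sums}, Proceedings of the Amalfi Conference on Analytic Number Theory, Univ. Salerno, 1992, 263--270.
\bibitem{LMV} J. Li, S. L. Rydin Myerson and P. Vishe, \emph{A two-dimensional delta symbol method and its application to pairs of quadratic forms}, arXiv:2411.11355.
\bibitem{Lo} D. Loughran, \emph{The number of varieties in a family which contain a rational point}, J. Eur. Math. Soc. 20 (2018), 2539--2588.
\bibitem{LRS} D. Loughran, N. Rome and E. Sofos, \emph{The leading constant for rational points in families}, arXiv:2210.13559.
\bibitem{LS} D. Loughran and A. Smeets, \emph{Fibrations with few rational points}, Geom. Funct. Anal. 26 (2016), 1449--1482.
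\bibitem{LTT} D. Loughran, R. Takloo-Bighash and S. Tanimoto, \emph{Zero-loci of Brauer group elements on semi-simple algebraic groups}, arXiv:1705.09244.
\bibitem{Ma} O. Marmon, \emph{Diophantine equations in moderately many variables}, arXiv:1607.01588.
\bibitem{RM} S. L. Rydin Myerson, \emph{Quadratic forms and systems of forms in many variables}, Invent. Math. 213 (2018), 205--235.
\bibitem{Se} J.-P. Serre, \emph{Sp\'ecialisation des \'el\'ements de $\mathrm{Br}_2(\Q(T_1,\dots,T_n))$}, C. R. Acad. Sci. Paris 311 (1990), 397--402.
\bibitem{So} E. Sofos, \emph{Serre's problem on statistics of Brauer symbols}, arXiv:2609.13142.
\bibitem{SV} E. Sofos and E. Visse-Martindale, \emph{The density of fibres with a rational point for a fibration over hypersurfaces of low degree}, Ann. Inst. Fourier 71 (2021), 679--709.
\bibitem{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.
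\bibitem{Xu} J. Xu, \emph{Stratification for multiplicative character sums}, Int. Math. Res. Not. (2020), 2881--2917.
\end{thebibliography}

\end{document}
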